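\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQab}{\QQ^{\mathrm{ab}}}
\newcommand{\td}{\mathrm{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}

\title[The relative Schinzel--Zassenhaus bound for $T^2-1$]
{A short proof of the relative Schinzel--Zassenhaus bound for the
polynomial $T^2-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with a better constant, of Cangini's lower bound
for the relative dynamical house of algebraic integers that wander under
$T^2-1$. A single congruence settles all degenerate cases caused by
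ramification above $2$, and the maximum principle takes the place of
Dubinin's theorem. Apart from textbook facts, we use only the
P\'olya--Bertrandias rationality criterion.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f(T)=T^2-1$ and $f^n$ is its $n$-fold composite. We call
$z\in\CC$ \textit{wandering} if the sequence $z,f(z),f^2(z),\dots$ takes
infinitely many values. The rate at which this sequence escapes to
infinity is the \textit{canonical local height}
\[
  \hat\lambda_f(z)=\lim_{n\to\infty}2^{-n}\log\max\{1,|f^n(z)|\}.
\]
It is nonnegative and satisfies $\hat\lambda_f\circ f=2\hat\lambda_f$.
Write $\QQab\subset\CC$ for the maximal abelian extension of $\QQ$. Field
embeddings act on polynomials and power series through their
coefficients. We prove the following bound.

\begin{thm}\label{thm:main}
Let $\zeta$ be a root of unity, and let $A\in\ZZ[\zeta][T]$ be a monic
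polynomial with wandering roots that is irreducible over $\QQab$. Then
\begin{equation}\label{eqn:main}
  \frac{1}{[\QQ(\zeta):\QQ]}
  \sum_{\tau\colon\QQ(\zeta)\to\CC}\
  \max_{\beta\colon\tau A(\beta)=0}\hat\lambda_f(\beta)
  \ge\frac{1}{540\deg A}.
\end{equation}
\end{thm}

Cangini~\cite[Theorem~1.1]{Can26b} proved this with the constant
$\log(2^{1/5}(\sqrt5-1))/240$ in place of $1/540$. Since
$2^{1/5}(\sqrt5-1)<1.15\cdot1.24<1+4/9$, that constant is less than
$(4/9)/240=1/540$. So Theorem~\ref{thm:main} contains Cangini's theorem.

\subsection{Context}

Dimitrov~\cite{Dim19} proved the Schinzel--Zassenhaus Conjecture, together
with a relative version that corresponds to~\eqref{eqn:main} for the map
$T^2$. Habegger and Schmidt~\cite{HS24} carried his method over to certain
postcritically finite polynomials, including $T^2-1$. Further classes of
polynomials are treated by the same authors in~\cite{HS26} and by
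Hao~\cite{Hao26}. In these three papers the degree is taken over a fixed
number field. Over $\QQab$ one must allow arbitrary ramification above
$2$. Cangini dealt with this first for points in cyclotomic
extensions~\cite{Can26a} and then in every relative degree~\cite{Can26b}.

\subsection{Motivation}

The \textit{Call--Silverman height} $\hat h_f(\alpha)$ of an algebraic
integer $\alpha$ is the mean of $\hat\lambda_f$ over the conjugates of
$\alpha$. Bounds such as~\eqref{eqn:main} therefore give evidence for
dynamical analogs of Lehmer's problem. As
in~\cite[Corollary~1.4]{Can26b}, we get the following consequence.

\begin{corollary}\label{cor:height}
Every wandering algebraic integer $\alpha$ satisfies
\[
  \hat h_f(\alpha)\ge\frac{1}{540\,[\QQab(\alpha):\QQab]^2}.
\]
\end{corollary}

For related height bounds, see Ferraguti--Pagano~\cite{FP26} on points of
abelian extensions and Mello~\cite{Mel26} on bounds in terms of the degree
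over a number field.

\subsection{Method}

The framework is that of~\cite{Dim19, HS24, Can26b}. If two monic
polynomials $P$ and $Q$ agree modulo $4$, then $\sqrt{Q/P}$ has integral
coefficients at infinity. Unless this series is rational, a connected
compact set containing the roots of $PQ$ cannot have small transfinite
diameter at every embedding. To find $P$ and $Q$ one uses the Frobenius
automorphism when $2$ is unramified and an element $\kappa$ of the inertia
group when it is ramified, following Amoroso--Dvornicich~\cite{AD00}. We
simplify three parts of the argument in~\cite{Can26b}.

The main one is the ramified case. There it requires five lemmas, an
induction on the $2$-adic valuation of the order of $\zeta$, and three
final subcases. We pass at once to the polynomial $B$ whose roots are the
images under $f$ of those of $A$, and we choose $\kappa$ according to the
coefficients of $B$. Put $B^*(T)=(-1)^{\deg B}B(-T)$. We show that
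\[
  \kappa B\equiv B
  \quad\text{or}\quad
  \kappa B\equiv B^*+2B' \pmod 4,
\]
where $B'$ is the derivative. The standard construction applied to $B$
fails only if $B$ is even or $\kappa B=B^*$, and in both situations the
second congruence reduces to the first. It was Cangini who found that such
degenerate situations force a congruence modulo $4$;
see~\cite[Lemma~5.13 and Subcase~2c]{Can26b}. Our contribution is the
uniform derivation. It rescales the variable by a root of unity, a device
also used in~\cite{AD00} and~\cite[Section~2]{Dim19}.

The second part is the transfinite diameter. Cangini
quotes~\cite[Proposition~3.4]{HS24}, which pulls back a union of segments
by $f^n$ and relies on Dubinin's theorem on hedgehogs. We keep the idea of
pulling back, but apply it to a disk, to which we then attach short slits.
An explicit harmonic function bounds their effect. The fact that a short
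slit costs only the square of its length is familiar from Loewner theory;
cf.~\cite[Theorem~1.2]{RW14}. A different way to avoid Dubinin's theorem,
through Hubbard trees and Habegger's estimates for Vandermonde
determinants, is developed in~\cite{HS26}.

Finally, we read off the basic congruences from Graeffe's classical
root-squaring formula, with no computation on symmetric functions.

\subsection*{Outline}

Section~\ref{sec:aux} sets up the notation and reduces to polynomials that
are not even. Section~\ref{sec:cong} contains the arithmetic and
Section~\ref{sec:cap} the analysis. They are combined in
Section~\ref{sec:proof}.

\section{The auxiliary polynomials and the relative dynamical house}
\label{sec:aux}

We call a polynomial \textit{admissible} if it satisfies the hypotheses of
Theorem~\ref{thm:main} for some root of unity $\zeta$. A polynomial $P$ is
\textit{even} if $P(-T)=P(T)$. We use freely that $\ZZ[\zeta]$ is the ring
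of integers of $\QQ(\zeta)$.

\subsection{The auxiliary polynomials}

For $P=\prod_{j=1}^D(T-\alpha_j)\in\ZZ[\zeta][T]$ with $D\ge1$, put
\[
  P^*(T)=(-1)^DP(-T)
  \quad\text{and}\quad
  P_n(T)=\prod_{j=1}^D\bigl(T-f^n(\alpha_j)\bigr).
\]
Then $P_{n+1}=(P_n)_1$ and
\begin{equation}\label{eqn:pullback}
  P_1(T^2-1)=\prod_{j=1}^D(T^2-\alpha_j^2)=P(T)P^*(T).
\end{equation}
On writing $P(T)=X(T^2)+TY(T^2)$, this becomes Graeffe's formula
\begin{equation}\label{eqn:graeffe}
  P_1(T-1)=(-1)^D\bigl(X(T)^2-TY(T)^2\bigr).
\end{equation}
In particular, every $P_n$ lies in $\ZZ[\zeta][T]$, and $P\mapsto P_n$
commutes with field embeddings.

\begin{lemma}\label{lemma:irreducible}
If $A$ is admissible and not even, then $A_1$ is admissible.
\end{lemma}
\begin{proof}
As $0$ is periodic, $A(0)\ne0$. So $A$ is neither even nor odd, and the
irreducible polynomials $A$ and $A^*$ are distinct. They have no common
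root, which implies that $f$ is injective on the roots of $A$. Hence the
roots of $A_1$ are simple. They are wandering and form one Galois orbit
over $\QQab$, because the same holds for the roots of $A$.
\end{proof}

\subsection{The relative dynamical house}

For monic nonconstant $P\in\ZZ[\zeta][T]$, let $H(P)$ be the left-hand
side of~\eqref{eqn:main} with $P$ in place of $A$. This is the
\textit{logarithmic relative dynamical house} of~\cite{Can26b}. It does
not depend on $\zeta$, since all embeddings of a number field have equally
many extensions to a given larger one. Directly from the definition,
\begin{equation}\label{eqn:house}
  H(P_n)=2^nH(P)
  \quad\text{and}\quad
  H(\sigma P)=H(P)
  \quad\text{for }\sigma\in\Gal(\QQ(\zeta)/\QQ).
\end{equation}
We also need the estimate
\begin{equation}\label{eqn:escape}
  |z|\le2e^{\hat\lambda_f(z)}\qquad(z\in\CC).
\end{equation}
It is trivial for $|z|<2$. For $|z|\ge2$ it follows by iterating the
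inequality $|f(z)|/2\ge(|z|/2)^2$.

\begin{lemma}\label{lemma:house}
Let $A\in\ZZ[\zeta][T]$ be admissible.
\begin{enumerate}
  \item[(i.)] We have $H(A)>0$.
  \item[(ii.)] There is an admissible $R\in\ZZ[\zeta][T]$ that is not even
  and satisfies $H(R)\deg R=H(A)\deg A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $H(A)=0$. By~\eqref{eqn:house} and~\eqref{eqn:escape}, the
roots of $\tau A_n$ have modulus at most $2$ for all $\tau$ and $n$. The
coefficients of the $A_n$ are then elements of $\ZZ[\zeta]$ with uniformly
bounded conjugates. So there are only finitely many distinct $A_n$, and
the roots of $A$ do not wander. This proves (i.).

If $A$ is not even, take $R=A$ in (ii.). If $A(T)=X(T^2)$, put
$C(T)=X(T+1)\in\ZZ[\zeta][T]$. Then $A=C\circ f$ and $A_1=C^2$. The first
identity shows that $C$ is irreducible over $\QQab$. The second shows that
its roots wander and that $H(C)=2H(A)$. Since $\deg C=(\deg A)/2$, we
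obtain (ii.) by induction on the degree.
\end{proof}

\section{Congruences and the square root}\label{sec:cong}

Congruences between polynomials are understood coefficientwise in the ring
of algebraic integers.

\begin{lemma}\label{lemma:lift}
Let $P,Q\in\ZZ[\zeta][T]$ be monic of the same positive degree. If
$P\equiv Q\pmod2$, then $P_1\equiv Q_1\pmod4$.
\end{lemma}
\begin{proof}
In~\eqref{eqn:graeffe}, the classes of $X$ and $Y$ modulo $2$ determine
those of $X^2$ and $Y^2$ modulo $4$.
\end{proof}

\subsection{The unramified case}

If $\zeta$ has odd order, then $\zeta\mapsto\zeta^2$ defines an
automorphism $\Frob$ of $\QQ(\zeta)$. It acts on $\ZZ[\zeta]/2\ZZ[\zeta]$
by squaring.

\begin{lemma}\label{lemma:frob}
If $\zeta$ has odd order and $A\in\ZZ[\zeta][T]$ is monic and nonconstant,
then $A_3\equiv\Frob^2A_1\pmod4$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:pullback} we have
$A_1(T^2-1)\equiv A(T)^2\equiv(\Frob A)(T^2)\pmod2$. Thus
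$A_1(T)\equiv(\Frob A)(T+1)\pmod2$. The same holds with $A_1$ in place of
$A$, so
\[
  A_2(T)\equiv(\Frob^2A)(T+2)\equiv(\Frob^2A)(T)\pmod2.
\]
Now apply Lemma~\ref{lemma:lift}.
\end{proof}

\subsection{The ramified case}

Let $\xi$ be a root of unity whose order $M$ is divisible by $4$. Then
$\xi\mapsto-\xi=\xi^{1+M/2}$ defines an automorphism $\kappa$ of
$\QQ(\xi)$ with fixed field $\QQ(\xi^2)$. It acts trivially on
$\ZZ[\xi]/2\ZZ[\xi]$. By Lemma~\ref{lemma:lift}, every monic nonconstant
$P\in\ZZ[\xi][T]$ satisfies
\begin{equation}\label{eqn:kappa}
  \kappa P_1\equiv P_1\pmod4.
\end{equation}
The next proposition is the key step. It gives the same conclusion in two
situations where only $P_1$ is assumed to lie in $\ZZ[\xi][T]$.

\begin{prop}\label{prop:key}
Let $A\in\ZZ[\zeta][T]$ be admissible. Suppose that $B=A_1$ lies in
$\ZZ[\xi][T]$, where $\xi=\zeta^{2^k}$ for some $k\ge0$ and the order $M$
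of $\xi$ is divisible by $4$. If $B$ is even or $\kappa B=B^*$, then
$\kappa B\equiv B\pmod4$.
\end{prop}
\begin{proof}
If $A\in\ZZ[\xi][T]$, this follows from~\eqref{eqn:kappa}. So assume that
$A\notin\ZZ[\xi][T]$. Then $k\ge1$ and $\zeta$ has order $2^kM$. Because
$4\mid M$, the class of $1+M$ generates the kernel of
$(\ZZ/2^kM\ZZ)^\times\to(\ZZ/M\ZZ)^\times$. In other words,
$\gamma\colon\zeta\mapsto\zeta^{1+M}$ generates
$\Gal(\QQ(\zeta)/\QQ(\xi))$. Now $\gamma$ moves $A$ and fixes
$B\circ f=AA^*$. By unique factorization, $\gamma A=A^*$.

Put $D=\deg A$ and $\theta=\zeta^{2^{k-1}}$, so that $\theta^2=\xi$ and
$\gamma(\theta)=-\theta$. The monic polynomial
$C(T)=\theta^{-D}A(\theta T)$ is fixed by $\gamma$, hence lies in
$\ZZ[\xi][T]$. As $\alpha$ runs over the roots of $A$, the roots of $B$
are $\alpha^2-1$ and those of $C_1$ are $\alpha^2/\xi-1$. Therefore
\[
  B(T)=\xi^D\,C_1\bigl(\xi^{-1}(T+1)-1\bigr).
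\]
We apply $\kappa$ and use~\eqref{eqn:kappa} for $C$ to get
\[
  \kappa B(T)\equiv(-\xi)^D\,C_1\bigl(-\xi^{-1}(T+1)-1\bigr)
  =(-1)^DB(-T-2)\pmod4.
\]
The right-hand side is $B^*(T+2)$. Since $B^*\equiv B\pmod2$, Taylor's
formula gives
\begin{equation}\label{eqn:key}
  \kappa B\equiv B^*+2B'\pmod4.
\end{equation}

Under either hypothesis, $B'\equiv0\pmod2$. This is clear if $B$ is even,
and it follows from~\eqref{eqn:key} if $\kappa B=B^*$. So the coefficients
of the odd powers of $T$ in $B$ are divisible by $2$. As $B$ is monic, $D$
is even, and $B^*(T)=B(-T)\equiv B(T)\pmod4$. Thus~\eqref{eqn:key} reads
$\kappa B\equiv B\pmod4$.
\end{proof}

\subsection{The square root}

The following observation is Dimitrov's~\cite[Section~2]{Dim19}.

\begin{lemma}\label{lemma:sqrt}
Let $P,Q\in\ZZ[\zeta][T]$ be monic of the same degree with
$P\equiv Q\pmod4$. Then $Q/P=\Phi^2$ for some
$\Phi\in\ZZ[\zeta][\![1/T]\!]$ with constant term $1$.
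\end{lemma}
\begin{proof}
Since $P$ is monic and $\deg(Q-P)<\deg P$, we have $Q/P=1+4W$ with
$W\in T^{-1}\ZZ[\zeta][\![1/T]\!]$. Take the binomial series
\[
  \Phi=\sqrt{1+4W}=1+2\sum_{j\ge0}(-1)^jc_jW^{j+1},
\]
where $c_j=\frac{1}{j+1}\binom{2j}{j}\in\ZZ$ is the $j$th Catalan number.
\end{proof}

\section{The P\'olya--Bertrandias Theorem and a bound for the transfinite
diameter}\label{sec:cap}

Let $\td(E)$ be the transfinite diameter, or logarithmic capacity, of a
compact set $E\subset\CC$, and let $\widehat\CC=\CC\cup\{\infty\}$.
Suppose that $E$ has nonempty interior and connected complement. We use
two standard facts; see~\cite[Theorems~5.2.1, 5.2.3 and~5.5.2]{Ran95}.
\begin{enumerate}
  \item[(a.)] The Green function of $\widehat\CC\setminus E$ with pole at
  infinity is positive and harmonic on $\CC\setminus E$, and equals
  $\log|z|-\log\td(E)+o(1)$ as $z\to\infty$.
  \item[(b.)] If $\psi$ maps $\widehat\CC\setminus E$ conformally onto
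  $\widehat\CC\setminus F$ and $|\psi(z)/z|\to c>0$ as $z\to\infty$, then
  $\td(F)=c\,\td(E)$.
\end{enumerate}
We also use the classical rationality
criterion~\cite[Th\'eor\`eme~5.4.6]{Ami75} in the following form.

\begin{thm}[P\'olya--Bertrandias]\label{thm:pb}
Let $O_K$ be the ring of integers of a number field $K$, and let
$\Phi\in O_K[\![1/T]\!]$. Assume that, for each embedding
$\tau\colon K\to\CC$, the series $\tau\Phi$ is the expansion at infinity
of a holomorphic function on a domain $U_\tau\subseteq\widehat\CC$
containing $\infty$. If $\prod_\tau\td(\widehat\CC\setminus U_\tau)<1$,
then $\Phi\in K(T)$.
\end{thm}

Our domains will be conformal images of the exterior of a disk with slits
attached.

\begin{lemma}\label{lemma:slits}
Let $\ell>0$ and let $\omega_1,\dots,\omega_m$ lie on the unit circle. Let
$S$ be the union of the closed unit disk and the segments
$[\omega_j,e^\ell\omega_j]$. Then $\log\td(S)\le m\ell^2/2$.
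\end{lemma}
\begin{proof}
For $|w|>1$ consider the harmonic function
\[
  u(w)=\log|w|-\frac{\ell^2}{2}\sum_{j=1}^m
  \operatorname{Re}\frac{w+\omega_j}{w-\omega_j}.
\]
The $j$th summand equals $(|w|^2-1)/|w-\omega_j|^2$ and so is positive.
Hence $u(w)\le\log|w|$, and for $0<s\le\ell$ we have
\[
  u(e^s\omega_j)\le s-\frac{\ell^2}{2}\coth\frac s2
  \le s-\frac{\ell^2}{s}\le0.
\]
Thus $\limsup u\le0$ at every boundary point of $\widehat\CC\setminus S$.
Let $g$ be the Green function of this domain. By (a.), the difference
$u-g$ has the same boundary property, and it extends harmonically to
$\infty$ with value $\log\td(S)-m\ell^2/2$. By the maximum principle, this
value is at most $0$.
\end{proof}

\begin{prop}\label{prop:domain}
Let $D\ge1$, let $z_1,\dots,z_{2D}\in\CC$, and put
$\eta=\max_j\hat\lambda_f(z_j)$. There is a simply connected domain
$U\subset\widehat\CC$ that contains $\infty$, contains no $z_j$, and
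satisfies
\[
  \log\td(\widehat\CC\setminus U)\le\eta-\frac{1}{27D}.
\]
\end{prop}
\begin{proof}
Choose $N=2^n$ with $6D\le N<12D$. Put
\[
  G=2f^n+1,\qquad
  \Delta=\{w\in\CC\colon|w|>1\},\qquad
  V=G^{-1}(\Delta).
\]
By the maximum principle $V$ has no bounded component, so it is connected.
The critical values of $f^n$ lie in the orbit $\{0,-1\}$ of $0$, so those
of $G$ lie in $\{1,-1\}$. Hence $G\colon V\to\Delta$ is a connected
unramified covering of degree $N$. Since $\Delta$ is a punctured disk,
this covering is isomorphic to $w\mapsto w^N$. That is, there is a
conformal bijection $\psi\colon V\to\Delta$ with $\psi^N=G$. In
particular, $|\psi(z)/z|\to2^{1/N}$ as $z\to\infty$.

Applying~\eqref{eqn:escape} to $f^n(z_j)$ gives
$|G(z_j)|\le4e^{N\eta}+1\le5e^{N\eta}$. With $\ell=(\log5)/N$, it follows
that $|\psi(z_j)|\le e^{\eta+\ell}$ whenever $z_j\in V$. Put
$\omega_j=\psi(z_j)/|\psi(z_j)|$ for these $j$ and $\omega_j=1$ for the
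others. Let $S$ be the corresponding set in Lemma~\ref{lemma:slits}, with
$m=2D$, and define
\[
  U=\{\infty\}\cup\{z\in V\colon e^{-\eta}\psi(z)\notin S\}.
\]
By construction, $U$ contains no $z_j$. Since $\eta\ge0$, the function
$e^{-\eta}\psi$ maps $U$ conformally onto $\widehat\CC\setminus S$. The
latter is a simply connected domain because $S$ is compact and
star-shaped. By (b.) and Lemma~\ref{lemma:slits},
\[
  \log\td(\widehat\CC\setminus U)
  =\eta-\frac{\log2}{N}+\log\td(S)
  \le\eta-\frac{\log2}{N}+\frac{D(\log5)^2}{N^2}.
\]
Put $x=D/N$. As $\log2>2/3$ and $(\log5)^2<8/3$, the right-hand side is at
most $\eta-2x(1-4x)/(3D)$. Finally, $x(1-4x)\ge1/18$ for
$1/12\le x\le1/6$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
\label{sec:proof}

We first turn a congruence modulo $4$ into a lower bound;
cf.~\cite[Theorem~5.3]{Can26b}.

\begin{thm}\label{thm:pair}
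Let $P,Q\in\ZZ[\zeta][T]$ be distinct monic polynomials of degree $D\ge1$
with $P\equiv Q\pmod4$. If $P$ is irreducible over $\QQ(\zeta)$, then
\[
  H(P)+H(Q)\ge\frac{1}{27D}.
\]
\end{thm}
\begin{proof}
The polynomial $P$ is separable and coprime to $Q$, so $Q/P$ has a simple
pole. Hence the square root $\Phi$ from Lemma~\ref{lemma:sqrt} is not
rational.

For each embedding $\tau\colon\QQ(\zeta)\to\CC$, let $U_\tau$ be the
domain given by Proposition~\ref{prop:domain} for the $2D$ roots of
$\tau(PQ)$. On this simply connected domain, $\tau Q/\tau P$ has neither
zeros nor poles. So it has a holomorphic square root with value $1$ at
infinity, whose expansion there is $\tau\Phi$. Theorem~\ref{thm:pb} yields
\[
  0\le\sum_\tau\log\td(\widehat\CC\setminus U_\tau)
  \le[\QQ(\zeta):\QQ]\Bigl(H(PQ)-\frac{1}{27D}\Bigr).
\]
Since $\hat\lambda_f\ge0$, we have $H(PQ)\le H(P)+H(Q)$, and the bound
follows.
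\end{proof}

\begin{prop}\label{prop:odd}
If $\zeta$ has odd order and $A\in\ZZ[\zeta][T]$ is admissible, then
$H(A)\deg A\ge1/270$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:house}.(ii.) we may assume that $A$ is not even. Then
$P=\Frob^2A_1$ is irreducible over $\QQ(\zeta)$ by
Lemma~\ref{lemma:irreducible}, and it is congruent to $Q=A_3$ modulo $4$
by Lemma~\ref{lemma:frob}. By~\eqref{eqn:house}, $H(P)=2H(A)$ and
$H(Q)=8H(A)$. These values differ by Lemma~\ref{lemma:house}.(i.), so
$P\ne Q$. Theorem~\ref{thm:pair} gives $10H(A)\ge1/(27\deg A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:house}.(ii.) we may again assume that $A$ is not even.
By Lemma~\ref{lemma:irreducible}, $B=A_1$ is admissible of degree
$D=\deg A$. Since $H(B)=2H(A)$, it suffices to show that
$H(B)\ge1/(270D)$.

If $B\in\ZZ[\xi][T]$ for some root of unity $\xi$ of odd order, this is
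Proposition~\ref{prop:odd}. Suppose not. As $\zeta^{2^k}$ has odd order
for large $k$, there is a largest $k\ge0$ such that $B\in\ZZ[\xi][T]$ with
$\xi=\zeta^{2^k}$. Then $B\notin\QQ(\xi^2)[T]$. In particular
$\QQ(\xi)\ne\QQ(\xi^2)$, so the order of $\xi$ is divisible by $4$, and
the automorphism $\kappa\colon\xi\mapsto-\xi$ satisfies $\kappa B\ne B$.

\textsc{Case 1}: $B$ is even or $\kappa B=B^*$. Then
$\kappa B\equiv B\pmod4$ by Proposition~\ref{prop:key}.
Theorem~\ref{thm:pair} for the pair $(B,\kappa B)$, together
with~\eqref{eqn:house}, gives $2H(B)\ge1/(27D)$.

\textsc{Case 2}: $B$ is not even and $\kappa B\ne B^*$. Then $B_1$ is
irreducible by Lemma~\ref{lemma:irreducible}, and
$\kappa B_1\equiv B_1\pmod4$ by~\eqref{eqn:kappa}. If $\kappa$ fixed
$B_1$, it would fix $B_1\circ f=BB^*$, and the irreducible polynomial
$\kappa B$ would be $B$ or $B^*$. So $\kappa B_1\ne B_1$.
Theorem~\ref{thm:pair} for the pair $(B_1,\kappa B_1)$, together
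with~\eqref{eqn:house}, gives $4H(B)\ge1/(27D)$.

In both cases $H(B)\ge1/(108D)$, which is more than required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Let $A$ be the minimal polynomial of $\alpha$ over $\QQab$, and let $D$ be
its degree. By the Kronecker--Weber theorem, $A\in\ZZ[\zeta][T]$ for some
root of unity $\zeta$, and $A$ is admissible. The product
$\prod_\tau\tau A$ is a power of the minimal polynomial of $\alpha$ over
$\QQ$. So $\hat h_f(\alpha)$ is the mean of $\hat\lambda_f$ over the
$[\QQ(\zeta):\QQ]D$ roots of this product. Keeping only the largest term
from each factor gives $\hat h_f(\alpha)\ge H(A)/D\ge1/(540D^2)$.
\end{proof}

\section{Final remarks}

Case~1 above does occur. In the example
of~\cite[Proposition~1.5]{Can26b}, the root of unity $\xi$ has order $8$
and $B=T^4-2\xi^3T^3-\xi^2$. Here $\kappa B=B^*$, and the difference
$\kappa B-B=4\xi^3T^3$ is divisible by $4$, in agreement with
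Proposition~\ref{prop:key}.

Lemma~\ref{lemma:slits} also applies in the classical setting. A hedgehog
$E=\bigcup_{j=1}^m[0,\omega_j]$ with $|\omega_j|=1$ is contained in
$e^{-\ell}S$. The choice $\ell=1/m$ gives $\log\td(E)\le-1/(2m)$, whereas
Dubinin's sharp bound is $-(\log4)/m$. At the price of a smaller constant,
the lemma can therefore replace Dubinin's theorem in Dimitrov's proof of
the Schinzel--Zassenhaus Conjecture.

\end{document}
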